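\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Symmetric exclusion and the Yang-Yang equation]{The open symmetric exclusion process and the Yang-Yang equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The symmetric exclusion process on a segment, coupled to two reservoirs, is a basic model of diffusive transport. We determine the cumulant generating function of its current exactly, for every number $n$ of sites and for general reservoir rates. The answer is an integral over the solution of a single Yang-Yang equation, in which the model enters only through a rational function and a constant. The formula applies directly outside a bounded interval of values of the counting parameter, and by an explicit analytic continuation inside it. We deduce asymptotics that are uniform for counting parameters up to order $n$. They extend the formula of Derrida, Dou\c{c}ot and Roche beyond the hydrodynamic regime and give the large deviation function for currents of order one.
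\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The symmetric exclusion process}
Consider $n$ sites on a segment, each containing at most one particle. Particles jump to empty neighbouring sites at rate one. They enter and leave at site $1$ with rates $\alpha$ and $\gamma$, and they leave and enter at site $n$ with rates $\beta$ and $\delta$. We assume $\alpha,\beta>0$ and $\gamma,\delta\geq 0$, and write
\[
a=\frac{1}{\alpha+\gamma},\qquad b=\frac{1}{\beta+\delta},\qquad \rho_l=a\alpha,\qquad \rho_r=b\delta .
\]
Let $Q_t$ be the net number of particles that have entered at site $1$ by time $t$. The cumulants and the large deviations of the current $Q_t/t$ are encoded by
\[
\mu_n(\lambda)=\lim_{t\to\infty}\frac1t\log\mathbb{E}\,e^{\lambda Q_t},\qquad \lambda\in\R ,
\]
see, e.g., \cite{De}. The purpose of this paper is to compute $\mu_n$ for finite $n$.

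\subsection{Current fluctuations}
Derrida, Dou\c{c}ot and Roche \cite{DDR} computed the first four cumulants and conjectured that
\begin{equation}\label{DDR}
\lim_{n\to\infty}n\mu_n(\lambda)=u^2,
\end{equation}
where
\begin{equation}\label{z}
\cosh^2u=z:=(1-\rho_l+\rho_le^{\lambda})(1-\rho_r+\rho_re^{-\lambda}),\qquad |\im u|<\tfrac{\pi}{2}.
\end{equation}
The limit \eqref{DDR} was subsequently derived from the additivity principle \cite{BD} and from macroscopic fluctuation theory \cite{BDGJL}. The first correction in $1/n$ was obtained from fluctuating hydrodynamics in \cite{ILW}. These results concern fixed $\lambda$, that is, currents of order $1/n$.

For \emph{asymmetric} exclusion there are exact formulas at finite size, both on a ring \cite{DL,Pr} and with open boundaries \cite{GLMV,LP}. See also \cite{FV} for a connection with Koornwinder polynomials and \cite{BLD} for the KPZ equation. The open boundary formula is built from infinite $q$-products, with $q$ the ratio of the two jump rates, and it is singular at $q=1$. To our knowledge no exact formula at finite size has been given for the open symmetric process.

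\subsection{Heisenberg spin chains}
The number $\mu_n(\lambda)$ is an extremal eigenvalue of a ferromagnetic XXX spin-$\frac12$ chain with non-parallel boundary fields. This chain is integrable \cite{Sk}, but it does not conserve the magnetization. The eigenvalues of its transfer operator satisfy functional relations, which can be rewritten as inhomogeneous Bethe equations \cite{CYSW}. These relations hold for all eigenvalues, and the difficulty is to single out the extremal one. For the antiferromagnetic ground state, nonlinear integral equations were studied in \cite{FGSW}.

We single out the eigenvalue by showing that an associated continued fraction has no zeros in a half-plane (Proposition \ref{allregular}). A Wronskian then converts the functional relations into an integral equation. The latter idea comes from the theory of the quantum Toda chain, see Nekrasov and Shatashvili \cite{NS} and Kozlowski and Teschner \cite{KT}.

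\subsection{The Yang-Yang equation}
Set
\begin{equation}\label{V}
V(y):=\frac{(y^2+1)^n(y^2+a^2)(y^2+b^2)}{y^{2n+2}\,(y^2+\frac14)} .
\end{equation}
We show that for $u>0$ the equation
\begin{equation}\label{YY}
\varepsilon(y)=4u-\log V(y)-\frac1\pi\int_\R\frac{\log\bigl(1+e^{-\varepsilon(y')}\bigr)}{1+(y-y')^2}\,dy'
\end{equation}
has exactly one real solution with $\varepsilon+\log V$ bounded, and that
\begin{equation}\label{mainformula}
\mu_n(\lambda)=\frac{1}{4\pi}\int_\R\log\bigl(1+e^{\varepsilon(y)}\bigr)\,\frac{dy}{y^2}
\end{equation}
(see Theorem \ref{mainthm}). Equation \eqref{YY} is the equation of Yang and Yang \cite{YY} for the thermodynamics of the delta Bose gas, with the kinetic energy replaced by $-\log V$. It can be solved by a geometrically convergent iteration.

The condition $u>0$ means $z>1$. It holds for all $\lambda\neq0$ if $\rho_l=\rho_r$, and for all $\lambda$ outside a bounded interval if the four rates are positive. The remaining values of $\mu_n$ are obtained from \eqref{mainformula} by an explicit analytic continuation.

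\subsection{Large currents}
For large $n$, \eqref{YY} approaches its zero temperature limit. This limit defines a function $\varphi$ which does not depend on the reservoirs (Definition \ref{phidef}). We prove that
\[
\mu_n(\lambda)=(n+1)\,\varphi\Bigl(\frac{4u}{n+1}\Bigr)\Bigl(1+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr),
\]
uniformly for $u>0$ with $u/n$ bounded (see Theorem \ref{asthm}). Since $\varphi(\kappa)\sim\kappa^2/16$ as $\kappa\to0$, the approximation \eqref{DDR} remains valid as long as $u=o(n)$. For $u$ of order $n$ we obtain the large deviation function for currents of order one (Corollary \ref{LD}).

\subsection{Outlook}
It would be interesting to have an integral equation that applies directly for $0<z<1$. The asymptotics of the continued fraction are oscillatory there, and the method of Section \ref{YYsection} does not apply. It is also natural to ask for versions of \eqref{YY} describing the other eigenvalues.

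\subsection*{Notational conventions}
Throughout $n\geq1$ and $m:=n+1$. Operators on $\C^2$ are written as matrices in the basis $(|0\rangle,|1\rangle)$ of the empty and the occupied state. We write $\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$, and $P$ for the flip of $\C^2\otimes\C^2$. Subindices indicate tensor legs. Finally $x_+=\max(x,0)$ for $x\in\R$, and
\[
(\cK f)(y):=\frac1\pi\int_\R\frac{f(y')\,dy'}{1+(y-y')^2}.
\]

\section{The exclusion process}

\subsection{The tilted generator}
Set
\[
\Pi^l=\begin{pmatrix}1-\rho_l&(1-\rho_l)e^{-\lambda}\\ \rho_le^{\lambda}&\rho_l\end{pmatrix},\qquad
\Pi^r=\begin{pmatrix}1-\rho_r&1-\rho_r\\ \rho_r&\rho_r\end{pmatrix}.
\]
The generator of the process, with the transitions at the left reservoir weighted by $e^{\pm\lambda}$, is the operator
\[
M=\sum_{j=1}^{n-1}(P_{j,j+1}-1)+a^{-1}(\Pi^l_1-1)+b^{-1}(\Pi^r_n-1)
\]
on $(\C^2)^{\otimes n}$. It is irreducible and its off-diagonal entries are nonnegative. By the Perron-Frobenius theorem, $\mu_n(\lambda)$ is its eigenvalue of largest real part, and this eigenvalue is simple. The following reduction is well known, cf. \cite{DDR,LIW}.

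\begin{lem}\label{reduction}
For fixed $n,a,b$, the number $\mu_n(\lambda)$ depends on $\rho_l,\rho_r,\lambda$ only through the parameter $z>0$ of \eqref{z}.
\end{lem}
\begin{proof}
The characteristic polynomial of $M$ depends polynomially on $(\Pi^l,\Pi^r)$ and is invariant under simultaneous conjugation. The invariants of a pair of $2\times2$ matrices are generated by the two traces, the two determinants and the trace of the product. Here these are $1,1,0,0$ and $z$.
\end{proof}

We write $\mu_n(\lambda)=E_n(z)$. In the study of $E_n$ we may and will take $\rho_l=1$ and $\rho_r=0$, so that $z=e^\lambda$. The stationary current is then $J_n:=(n-1+a+b)^{-1}$.

\subsection{Analyticity}
A probability measure on $\{0,1\}^k$ is called strongly Rayleigh if its generating polynomial is nonzero whenever all variables lie in the open upper half-plane. Borcea, Br\"and\'en and Liggett \cite[Thm. 4.20]{BBL} proved that this property is preserved when two given coordinates are exchanged with a fixed probability. Under a strongly Rayleigh measure, the sum of any set of coordinates has a real-rooted generating polynomial, so it is distributed as a sum of independent Bernoulli variables. See \cite{Li} for applications to currents.

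\begin{lem}\label{analytic}
The function $E_n$ extends holomorphically to $\C\setminus(-\infty,0]$, where it satisfies $|E_n(z)|\leq C_n(1+|z|)$. Furthermore,
\begin{equation}\label{smallu}
J_n\log z\leq E_n(z)\leq J_n(z-1),\qquad z\geq1 .
\end{equation}
\end{lem}
\begin{proof}
Start from the empty configuration and let $N_t$ be the number of particles that have left. Since $0\leq Q_t-N_t\leq n$, we have $E_n(z)=\lim t^{-1}\log\mathbb{E}z^{N_t}$ for $z>0$. Approximate the evolution up to time $t$ by Trotter's product formula with $k$ steps. Each factor performs one exchange with a fixed probability: of two neighbouring sites, of site $1$ with a new occupied site, or of site $n$ with a new empty site. The approximation $N_{t,k}$ of $N_t$ is the number of particles in the new sites of the last kind. Hence
\[
\log\mathbb{E}z^{N_{t,k}}=\sum_i\log\bigl(1+p_i(z-1)\bigr),\qquad p_i\in[0,1],\quad \sum_ip_i=\mathbb{E}N_{t,k}.
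\]
The $i$th term is holomorphic on the slit plane and is $O(p_i)$ on compact subsets. For $z\geq1$ it lies between $p_i\log z$ and $p_i(z-1)$. Divide by $t$, and let $k\to\infty$ and then $t\to\infty$. As $\mathbb{E}N_t/t\to J_n$, we obtain \eqref{smallu}, and Vitali's theorem gives the extension. The extension is still a root of the characteristic polynomial of $M$, which gives the growth bound.
\end{proof}

\subsection{A lower bound}
Put
\[
\zeta_k:=i\,e^{i\pi(2k-1)/2m}\qquad(1\leq k\leq m).
\]
The numbers $\pm\zeta_k$ are the roots of $1+(-\zeta^2)^m$. We have $\re\zeta_k<0$ and $-\sum_k\zeta_k=1/\sin(\pi/2m)$. The next lemma uses the free fermion description of very large currents, cf. \cite{La}.

\begin{lem}\label{fermion}
For $z>0$,
\[
E_n(z)\geq\frac{(2z/ab)^{1/m}}{2\sin(\pi/2m)}-\bigl(n-1+a^{-1}+b^{-1}\bigr).
\]
\end{lem}
\begin{proof}
The matrix $M+n-1+a^{-1}+b^{-1}$ dominates
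$za^{-1}\sigma_1^++\sum_{j<n}\sigma_j^-\sigma_{j+1}^++b^{-1}\sigma_n^-$ entrywise. The latter is conjugate, by a diagonal matrix, to $(z/ab)^{1/m}H$ with
\[
H=\sigma_1^++\sum_{j=1}^{n-1}\sigma_j^-\sigma_{j+1}^++\sigma_n^- .
\]
So it suffices to show that the spectral radius of $H$ is at least $2^{1/m}/(2\sin(\pi/2m))$.

Add a site $0$ and let $f_0,\ldots,f_n$ be the Jordan-Wigner annihilation operators. Set $\xi_\pm=f_0\pm f_0^*$ and
\[
\widetilde H=f_1^*\xi_++\sum_{j=1}^{n-1}f_{j+1}^*f_j+\xi_-f_n .
\]
Taking absolute values of the entries of $\widetilde H$ gives the operator $H$ with its first and last term multiplied by $\sigma_0^++\sigma_0^-$. The tensor product of $|0\rangle+|1\rangle$ with the Perron vector of $H$ is a positive eigenvector of that operator. Hence the spectral radius of $\widetilde H$ is at most that of $H$.

By the anticommutation relations, $\mathrm{ad}\,\widetilde H$ maps each member of the cyclically ordered list
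\[
\xi_+,\ f_1^*,\ldots,f_n^*,\ \xi_-,\ f_n,\ldots,f_1
\]
to a multiple of the next one. The multiples are $2$ for $\xi_\pm$, $1$ for $f_j^*$ and $-1$ for $f_j$, with product $4(-1)^n$. So the eigenvalues of $\mathrm{ad}\,\widetilde H$ on the span of the list are $\pm2^{1/m}\zeta_k$. Multiply the $m$ eigenvectors with eigenvalues $-2^{1/m}\zeta_k$. The product is nonzero, because they are linearly independent generators of a Clifford algebra that acts faithfully. Thus $2^{1/m}/\sin(\pi/2m)$ is an eigenvalue of $\mathrm{ad}\,\widetilde H$, hence a difference of two eigenvalues of $\widetilde H$.
\end{proof}

\section{The transfer operator}

\subsection{The XXX spin chain}
The matrices $S^l=2\Pi^l-1$ and $S^r=2\Pi^r-1$ are traceless involutions, and $\Tr(S^lS^r)=4z-2=2\cosh 2u$. Set
\[
R(x)=x+P,\qquad K^l(x)=a+xS^l,\qquad K^r(x)=b+xS^r .
\]
Then $R$ solves the Yang-Baxter equation and $K^l,K^r$ solve the reflection equation. Introduce an auxiliary copy of $\C^2$, numbered $0$. The transfer operator with inhomogeneities $\theta=(\theta_1,\ldots,\theta_n)$ is
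\begin{align*}
T(x;\theta)=\Tr_0\Bigl(K^l_0(x+1)&R_{01}(x-\theta_1)\cdots R_{0n}(x-\theta_n)\\
&\times K_0^r(x)R_{0n}(x+\theta_n)\cdots R_{01}(x+\theta_1)\Bigr).
\end{align*}
Sklyanin's theorem \cite{Sk} states that $[T(x;\theta),T(x';\theta)]=0$ for all $x,x'$. We write $T(x)=T(x;0)$ and
\[
\phi(x):=\frac{(x+1)^{2n+1}(x+a)(x+b)}{x+\frac12},\qquad D(x):=\phi(x)\phi(-x).
\]

\begin{lem}\label{polynomial}
$T(x)$ is a polynomial in $X=x(x+1)$ of degree at most $m$. Its constant term is $2ab=\phi(0)$, the coefficient of $X^m$ is $2\cosh2u$, and
\[
T'(0)=4ab\,M+\phi'(0).
\]
\end{lem}
\begin{proof}
Let $A$ and $B_0$ act on the legs $0,j+1,\ldots,n$, with $A$ trivial on leg $0$ and $\Tr_0B_0=0$. Put $B_j=P_{0j}B_0P_{0j}$. Then $P_{0j}B_0+B_0P_{0j}=B_0+B_j$, hence
\[
R_{0j}(x)(A+xB_0)R_{0j}(x)=A'+xB_0',
\]
where
\[
A'=(X+1)A+XB_j,\qquad B_0'=A(2P_{0j}-1)+XB_0 .
\]
The pair $(A',B'_0)$ is again of the same type. Start from $(b,S_0^r)$ and apply this for $j=n,\ldots,1$. The resulting $A$ and $B_0$ are polynomials in $X$ of degree at most $n$, the coefficient of $X^n$ in $B_0$ is $S^r_0$, and
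\[
A=b+X\Bigl(b+S_n^r+2b\sum_{j<n}P_{j,j+1}\Bigr)+O(X^2),\qquad B_0=b(2P_{01}-1)+O(X).
\]
The lemma follows from $T(x)=2aA+X\Tr_0(S^l_0B_0)$ and $\phi'(0)=2ab(2n-1+a^{-1}+b^{-1})$.
\end{proof}

\subsection{The functional relation}
The following relation is the homogeneous limit of identities in \cite{CYSW}. We derive it from boundary crossing symmetry, as in the evaluation of the XXZ transfer operator at the inhomogeneities in \cite[\S4.3]{SV}.

\begin{lem}\label{fusion}
$T(x)T(-x)=D(x)+O(x^{2m})$ as $x\to0$.
\end{lem}
\begin{proof}
The boundary crossing symmetry reads
\[
\Tr_0\bigl(K_0^l(x+1)(1+2xP_{01})\bigr)=2(x+1)K_1^l(x).
\]
Put $U(x)=R_{12}(x-\theta_2)\cdots R_{1n}(x-\theta_n)K_1^r(x)R_{1n}(x+\theta_n)\cdots R_{12}(x+\theta_2)$. Using $R(0)=P$ we get
\[
T(\theta_1;\theta)=2(1+\theta_1)U(\theta_1)K^l_1(\theta_1),\qquad
T(-\theta_1;\theta)=2(1-\theta_1)K_1^l(-\theta_1)U(-\theta_1).
\]
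Now $R(x)R(-x)=1-x^2$, $K^l(x)K^l(-x)=a^2-x^2$ and $K^r(x)K^r(-x)=b^2-x^2$. It follows that the even function
\[
T(x;\theta)T(-x;\theta)-\frac{(1-x^2)(a^2-x^2)(b^2-x^2)}{\frac14-x^2}\prod_{j=1}^n\prod_\pm\bigl(1-(x\pm\theta_j)^2\bigr)
\]
vanishes at $x=\theta_1$. By the Yang-Baxter equation, conjugating $T(x;\theta)$ by $1+(\theta_j-\theta_{j+1})P_{j,j+1}$ interchanges $\theta_j$ and $\theta_{j+1}$. So for small generic $\theta$ the function vanishes at all $\pm\theta_j$. It also vanishes at $x=0$, since $T(0;\theta)=2ab\prod_j(1-\theta_j^2)$. Its quotient by $x^2\prod_j(x^2-\theta_j^2)$ is therefore holomorphic on $|x|\leq\frac14$, and by the maximum principle it stays bounded there as $\theta\to0$.
\end{proof}

By Lemma \ref{polynomial}, $M$ commutes with $T(x)$. Hence the Perron vector of $M$ is an eigenvector of $T(x)$. We denote the eigenvalue by $\Lambda(x)$.

\begin{cor}\label{Lambda}
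We have $\Lambda(x)=p(x(x+1))$ for a real polynomial $p(X)=\sum_{k=0}^mp_kX^k$, depending continuously on $u>0$, with $p_0=2ab$ and $p_m=2\cosh2u$. Moreover,
\begin{gather}
\Lambda(x)\Lambda(-x)=D(x)+O(x^{2m}),\label{fus}\\
\Lambda'(0)=4ab\,E_n(z)+\phi'(0).\label{energy}
\end{gather}
\end{cor}

\section{The Yang-Yang equation}\label{YYsection}

In this section $n,a,b$ are fixed and $z=\cosh^2u$ with $u>0$.

\subsection{Uniqueness}
In terms of $\eta=\varepsilon+\log V$, equation \eqref{YY} reads
\[
\eta=\mathcal F(\eta):=4u-\cK\log(1+Ve^{-\eta}).
\]

\begin{lem}\label{unique}
The map $\mathcal F$ has at most one bounded real fixed point $\eta$. If it exists, the iterates $\mathcal F^k(4u)$ decrease to $\eta$, uniformly and at a geometric rate.
\end{lem}
\begin{proof}
If $\eta_1,\eta_2\geq-C$ are bounded, then
\[
|\mathcal F(\eta_1)-\mathcal F(\eta_2)|\leq\|\eta_1-\eta_2\|_\infty\,\cK\Bigl(\frac{V}{V+e^{-C}}\Bigr).
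\]
The last factor is continuous and smaller than $1$, and it tends to $(1+e^{-C})^{-1}$ at infinity. So its supremum is smaller than $1$. This gives uniqueness. The second statement follows as well, because $\mathcal F$ preserves order and takes values below $4u$.
\end{proof}

\subsection{A continued fraction}
Consider the recurrence
\begin{equation}\label{rec}
s(x)=\Lambda(x)-\frac{D(x+1)}{s(x+1)} .
\end{equation}
With $s=\Lambda\psi$ it becomes
\begin{equation}\label{psi}
\psi(x)=1-\frac{q(x)}{\psi(x+1)},\qquad q(x):=\frac{D(x+1)}{\Lambda(x)\Lambda(x+1)} .
\end{equation}
Suppose that $|q|\leq q_0<\frac14$ on a set stable under $x\mapsto x+1$. Then the right hand side of \eqref{psi} is a contraction, with constant $4q_0$, of the space of functions on this set satisfying $|\psi-1|\leq\frac12$. Its fixed point is the continued fraction obtained by iterating from $\psi=1$. This is Worpitzky's classical criterion.

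As $x\to\infty$ we have $q(x)=q_\infty+O(1/|x|)$, where $q_\infty=(2\cosh2u)^{-2}<\frac14$. Hence for large $N$ the polynomial $\Lambda$ has no zeros on
\[
\Omega=\{x\in\C\ |\ \re x>-2,\ \ \re x+|\im x|>N\},
\]
and the criterion applies there. The same $N$ and $q_0$ can be used for all $u$ in a compact subset of $(0,\infty)$.

\begin{defi}
Let $s=s_u$ be the resulting solution of \eqref{rec} on $\Omega$, continued meromorphically to $\C$ by means of \eqref{rec}. We call $u$ regular if $s_u$ has no zeros in the half-plane $\re x\geq0$.
\end{defi}

On $\Omega$ the function $s_u(x)$ is holomorphic in $x$, jointly continuous and nonzero. It satisfies $s(\bar x)=\overline{s(x)}$. The number $\psi_\infty=e^{2u}/(2\cosh 2u)\in(\frac12,1)$ solves $\psi_\infty=1-q_\infty/\psi_\infty$, so
\[
|\psi(x)-\psi_\infty|\leq2|q(x)-q_\infty|+4q_0|\psi(x+1)-\psi_\infty|\qquad(x\in\Omega).
\]
Iterating this inequality gives
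\begin{equation}\label{sinfty}
s(x)=e^{2u}x^{2m}\bigl(1+O(1/|x|)\bigr),\qquad x\to\infty,\quad\re x>-2 .
\end{equation}

\subsection{The Wronskian}
Set $w(x):=s(x)s(-x)-D(x)$. Note that for real $y$,
\begin{equation}\label{DV}
D(iy)=|\phi(iy)|^2=y^{2m}(1+y^2)^mV(y)>0 .
\end{equation}

\begin{prop}\label{wronskian}
Let $u$ be regular. Then $w(iy)>0$ for real $y\neq0$. The function
\[
\varepsilon(y):=\log\bigl(w(iy)/D(iy)\bigr)
\]
solves \eqref{YY}, the sum $\varepsilon+\log V$ is bounded, and
\begin{equation}\label{Eformula}
E_n(z)=\frac1{4\pi}\int_\R\log\bigl(1+e^{\varepsilon(y)}\bigr)\frac{dy}{y^2}.
\end{equation}
\end{prop}
\begin{proof}
\emph{The difference equation.} Put $g(x)=D(x+1)/s(x+1)$. By regularity, $g$ and $s=\Lambda-g$ are holomorphic for $\re x\geq-1$, apart from a possible simple pole at $-\frac12$. We have
\begin{equation}\label{invariant}
\frac{w(x)}{s(-x)}=\Lambda(x)-g(x)-g(-1-x).
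\end{equation}
The right hand side is invariant under $x\mapsto-1-x$. In particular it cannot have a simple pole at $-\frac12$. Since $w$ is even, $w$ is holomorphic in the strip $|\re x|<1$.

At the origin $g(x)=O(x^{2n+1})$. By \eqref{fus} and evenness, it follows that $w(x)=O(x^{2m})$. Define
\[
\hat s(x)=\frac{s(x)}{e^{2u}x^m(x+1)^m},\qquad
\hat w(x)=\frac{w(x)}{(e^{4u}-1)x^{2m}(x^2-1)^m}.
\]
Then $\hat w$ is even and holomorphic in the strip, and $\hat w=1+O(1/|x|)$ at infinity by \eqref{sinfty}. For $\re x\geq0$, $x\neq0$, we can write $\hat s=e^{G}$ with $G$ holomorphic and $G=O(1/|x|)$ at infinity. At $0$ the function $G$ has a logarithmic singularity. Thus $G$ belongs to the Hardy space $H^2$ of the right half-plane. The invariance of \eqref{invariant} says that
\begin{equation}\label{what}
\hat w(x+1)=\hat w(x)\,e^{G(x+1)-G(-x)},\qquad -1<\re x<0 .
\end{equation}

\emph{The zeros of $\hat w$.} Take $c\in(0,1)$ such that $\hat w$ has no zeros on the line $\re x=-c$. By \eqref{what} it has none on $\re x=1-c$, and its argument has the same increment along both lines. Since $\hat w\to1$ at infinity, the argument principle shows that there are no zeros between the lines. Varying $c$, we see that $\hat w$ has no zeros in the strip.

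In particular $\hat w(iy)>0$, so $w(iy)>0$ for $y\neq0$. Moreover $\hat w=e^F$, with $F$ even, holomorphic and $O(1/|x|)$ at infinity. Equation \eqref{what} becomes
\begin{equation}\label{FG}
F(x+1)-F(x)=G(x+1)-G(-x).
\end{equation}

\emph{The integral equation.} Let $\widehat F$ and $\widehat G$ be the $L^2$ Fourier transforms of $y\mapsto F(iy)$ and $y\mapsto G(iy)$, with kernel $e^{-iky}$. By the Paley-Wiener theorems $\widehat G$ is supported on $k\leq0$, and passing to the line $\re x=c$ multiplies the transforms by $e^{ck}$. So \eqref{FG} on the line $\re x=-\frac12$ gives
\[
(e^{k/2}-e^{-k/2})\widehat F(k)=e^{k/2}\widehat G(k)-e^{-k/2}\widehat G(-k).
\]
Considering the two signs of $k$ separately, we find
\[
\widehat F(k)=e^{-|k|}\bigl(\widehat F(k)-\widehat G(k)-\widehat G(-k)\bigr).
\]
The Fourier multiplier of $\cK$ is $e^{-|k|}$. Hence $\log\hat w=\cK\log(\hat w/|\hat s|^2)$ on the imaginary axis. By \eqref{DV} and the identity $|s(iy)|^2=D(iy)(1+e^{\varepsilon(y)})$, we have on this axis
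\[
\hat w=\frac{Ve^{\varepsilon}}{e^{4u}-1},\qquad
\frac{\hat w}{|\hat s|^2}=\frac{e^{4u}}{(e^{4u}-1)(1+e^{-\varepsilon})}.
\]
Substituting gives \eqref{YY}. The first formula shows that $\varepsilon+\log V$ is bounded.

\emph{The eigenvalue.} The function $\log|s/\phi|$ is bounded and harmonic for $\re x\geq0$, with boundary values $\frac12\log(1+e^\varepsilon)$. For $x>0$, Poisson's formula gives
\[
\frac1x\log\Bigl|\frac{s(x)}{\phi(x)}\Bigr|=\frac1{2\pi}\int_\R\frac{\log(1+e^{\varepsilon(y)})}{x^2+y^2}\,dy .
\]
Let $x\downarrow0$. Since $s=\Lambda+O(x^3)$, the left hand side tends to $2E_n(z)$ by \eqref{energy}. Monotone convergence yields \eqref{Eformula}.
\end{proof}

\subsection{Absence of zeros}
It remains to prove regularity. The next lemma is the step in which the maximality of $E_n(z)$ is decisive.

\begin{lem}\label{largeu}
All sufficiently large $u$ are regular.
\end{lem}
\begin{proof}
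Let $h=(ab/\cosh2u)^{1/m}$, so that $p_mh^m=p_0$. We first show that
\begin{equation}\label{butter}
\frac{p(h\zeta)}{p_0}\longrightarrow\prod_{k=1}^m\Bigl(1-\frac{\zeta}{\zeta_k}\Bigr)\qquad(u\to\infty).
\end{equation}
Let $\tilde h\leq h$ be the largest number with $|p_k|\tilde h^k\leq p_0$ for $1\leq k\leq m$. Every subsequential limit $B$ of $p(\tilde h\zeta)/p_0$ is a nonconstant polynomial of degree at most $m$. Putting $x=\tilde h\zeta$ in \eqref{fus} gives $B(\zeta)B(-\zeta)=1+O(\zeta^{2m})$, which forces $\deg B=m$. Therefore $h/\tilde h$ stays bounded.

Consequently the coefficients of $p(h\zeta)/p_0$ are bounded. Every subsequential limit $B$ of these polynomials is monic of degree $m$, with $B(0)=1$ and
\[
B(\zeta)B(-\zeta)=1+(-\zeta^2)^m .
\]
So $B$ has one root in each pair $\pm\zeta_k$. It follows that $\re B'(0)\leq1/\sin(\pi/2m)$, with equality only if the roots are $\zeta_1,\ldots,\zeta_m$. On the other hand, \eqref{energy} and Lemma \ref{fermion} give
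\[
B'(0)=\lim 2hE_n(z)\geq1/\sin(\pi/2m),
\]
since $\cosh 2u=2z-1$. This proves \eqref{butter}.

Thus $\Lambda(x)=p_m\prod_k(x-x_k)(x+1+x_k)$ with $x_k=h(\zeta_k+o(1))$. For large $u$ and $\re x\geq0$ we get
\[
|\Lambda(x)|\geq c\,h^{-m}(|x|+h)^m(|x|+1)^m,\qquad |D(x+1)|\leq C|x|^{2m-1}(|x|+1)^{2m+1},
\]
with $c,C>0$ independent of $u$ and $x$. Hence $q=O(h^{2m})$ uniformly on the half-plane $\re x\geq0$. For large $u$, Worpitzky's criterion applies on the whole half-plane and shows that $s=\Lambda\psi$ has no zeros there.
\end{proof}

\begin{prop}\label{allregular}
Every $u>0$ is regular.
\end{prop}
\begin{proof}
By Lemma \ref{largeu} it suffices to show that the set of regular values is open and closed in $(0,\infty)$. We choose $\Omega$ uniformly in a neighbourhood of the value under consideration.

Let $u$ be regular. By \eqref{rec} and descending induction on the integer $k\geq0$, we have $s_{u'}\to s_u$ uniformly on compact subsets of $\re x\geq k$ as $u'\to u$. The set $\{\re x\geq0\}\setminus\Omega$ is compact, and $s_{u'}$ has no zeros on $\Omega$. So all $u'$ near $u$ are regular.

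Now let $u_j\to u>0$ with $u_j$ regular. Suppose that $s_{u_j}\to s_u$ locally uniformly on $\re x>k$ for some real $k\geq\frac12$, as is the case for large $k$. By Hurwitz's theorem $s_u$ has no zeros there. By \eqref{rec} the convergence then extends to $\re x>k-1$. Starting from a large half-integer $k$, we obtain convergence on $\re x>-\frac12$, and $s_u$ has no zeros for $\re x>0$. On the imaginary axis, Proposition \ref{wronskian} gives
\[
|s_{u_j}(iy)|^2\geq D(iy)>0 .
\]
This bound does not depend on $j$, so $s_u(iy)\neq0$.
\end{proof}

\subsection{The cumulant generating function}
We now return to general reservoir rates.

\begin{thm}\label{mainthm}
Let $n\geq1$, $\alpha,\beta>0$, $\gamma,\delta\geq0$ and $\lambda\in\R$. Let $z$ be given by \eqref{z}, so that $\mu_n(\lambda)=E_n(z)$.
\begin{enumerate}
\item[{\bf (i)}] Suppose that $z=\cosh^2u$ with $u>0$. Then \eqref{YY} has a unique real solution $\varepsilon$ for which $\varepsilon+\log V$ is bounded, and
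\[
\mu_n(\lambda)=\frac1{4\pi}\int_\R\log\bigl(1+e^{\varepsilon(y)}\bigr)\frac{dy}{y^2}.
\]
\item[{\bf (ii)}] Suppose that $z=\cos^2\vartheta$ with $0\leq\vartheta<\frac\pi2$. Then
\[
\mu_n(\lambda)=\lim_{k\to\infty}\sqrt{\frac k\pi}\int_\R E_n(\cosh^2u)\,e^{-k(u-i\vartheta)^2}\,du ,
\]
where $E_n(\cosh^2u)$ is given by {\bf (i)}.
\end{enumerate}
\end{thm}
\begin{proof}
Part {\bf (i)} follows from Lemmas \ref{reduction} and \ref{unique} and Propositions \ref{wronskian} and \ref{allregular}. By Lemma \ref{analytic}, $E_n(\cosh^2u)$ is holomorphic and $O(e^{2|u|})$ in the strip $|\im u|<\frac\pi2$. Moving the contour in {\bf (ii)} to $\R+i\vartheta$ turns the Gaussian into an approximate identity at $i\vartheta$.
\end{proof}

\begin{rema}
Substituting the iterates of Lemma \ref{unique} in \eqref{Eformula} gives upper bounds for $E_n(z)$ that converge geometrically. The first one is
\[
E_n(\cosh^2u)\leq\frac1{4\pi}\int_\R\log\Bigl(1+\frac{e^{4u}}{V(y)}\Bigr)\frac{dy}{y^2}.
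\]
\end{rema}

\section{Large systems}

\subsection{The zero temperature equation}
For $c>0$ put $L_c(y)=\log(1+c^2/y^2)$, and write $L=L_1$. Poisson's formula gives
\begin{equation}\label{Lc}
L+\cK L_c=L_{c+1},\qquad\int_\R L_c=2\pi c .
\end{equation}
For $\kappa>0$ consider the increasing sequence
\[
v^{(0)}=0,\qquad v^{(j+1)}=(L-\kappa+\cK v^{(j)})_+ .
\]
Since $L_{c+1}-L_c\leq2/c$, it is bounded by $L_{2/\kappa}$. Its limit $v_\kappa$ is the smallest solution of $v=(L-\kappa+\cK v)_+$.

\begin{defi}\label{phidef}
Set $\varphi(0):=0$ and, for $\kappa>0$,
\[
e_\kappa:=\kappa-L-\cK v_\kappa,\qquad\varphi(\kappa):=\frac1{4\pi}\int_\R e_\kappa(y)_+\,\frac{dy}{y^2}.
\]
\end{defi}

On the set where $v_\kappa>0$ it satisfies the linear equation $v_\kappa-\cK v_\kappa=L-\kappa$, which has the kernel of the Lieb-Liniger ground state equation \cite{LL}. Note that
\begin{equation}\label{eplus}
(e_\kappa)_+=e_\kappa+v_\kappa=\kappa-L+(1-\cK)v_\kappa .
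\end{equation}

\begin{lem}\label{zeroT}
\begin{enumerate}
\item[{\bf (i)}] $\|v_\kappa\|_1\leq4\pi/\kappa$, and $\|v_\kappa-v_{\kappa'}\|_1\leq16\pi(\kappa'-\kappa)/\kappa^2$ for $\kappa'\geq\kappa$.
\item[{\bf (ii)}] $e_\kappa\leq j\kappa-L_j$ for all integers $j\geq1$.
\item[{\bf (iii)}] $\varphi$ is finite and continuous on $(0,\infty)$, and $\varphi(\kappa)\geq\kappa^2/(8\pi^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf (i)} The first bound follows from $v_\kappa\leq L_{2/\kappa}$. Each $v^{(j)}(y)$ is a convex nonincreasing function of $\kappa$, hence so is $v_\kappa(y)$. Therefore $0\leq v_\kappa-v_{\kappa'}\leq2\kappa^{-1}(\kappa'-\kappa)v_{\kappa/2}$.

{\bf (ii)} The case $j=1$ is clear. The induction step follows from $v_\kappa\geq-e_\kappa$ and \eqref{Lc}.

{\bf (iii)} By {\bf (i)} the function $e_\kappa+L$ depends continuously on $\kappa$ in the supremum norm. By {\bf (ii)} the function $(e_\kappa)_+$ vanishes near $0$, locally uniformly in $\kappa$. This gives finiteness and continuity. By \eqref{eplus} the nonnegative function $\kappa-(e_\kappa)_+$ has integral $2\pi$. So the integral of $(e_\kappa)_+$ over $|y|\leq2\pi/\kappa$ is at least $2\pi$, which gives the lower bound.
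\end{proof}

\subsection{Uniform asymptotics}

\begin{thm}\label{asthm}
Fix $a,b,\bar\kappa>0$. As $n\to\infty$,
\begin{equation}\label{uniform}
E_n(\cosh^2u)=m\,\varphi\Bigl(\frac{4u}{m}\Bigr)\Bigl(1+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr),
\end{equation}
uniformly for $0<4u/m\leq\bar\kappa$. Furthermore, $\varphi(\kappa)\sim\kappa^2/16$ as $\kappa\downarrow0$.
\end{thm}
\begin{proof}
Put $\kappa=4u/m$. Implied constants depend only on $a,b,\bar\kappa$. We first assume that $u\geq1/n$.

\emph{Comparison.} The function
\[
\log V-mL=\log\frac{(y^2+a^2)(y^2+b^2)}{(y^2+1)(y^2+\frac14)}
\]
is bounded and $O(y^{-2})$. Hence $|\log V-mL|\leq c_1L$ for some $c_1=c_1(a,b)$. Take $m\geq2c_1$ and set
\[
m_\pm=m\pm c_1,\qquad\kappa_+=\frac{4u}{m_-},\qquad\kappa_-=\frac{4u-\kappa}{m_+},\qquad\tau=-\log(1-e^{-\kappa}).
\]
Then $\kappa_-\leq\kappa\leq\kappa_+\leq2\kappa$, $\kappa_\pm=\kappa(1+O(1/m))$ and $\tau=O(\log n)$. Let $\ell^\pm=\log(1+e^{\pm\varepsilon})$. By \eqref{YY},
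\begin{equation}\label{ell}
\ell^-=\log\bigl(1+\exp(\log V-4u+\cK\ell^-)\bigr).
\end{equation}
We claim that
\begin{equation}\label{sandwich}
m_-v_{\kappa_+}\leq\ell^-\leq\bar\ell:=m_+v_{\kappa_-}+\tau .
\end{equation}
Indeed, \eqref{ell} gives $\ell^-\geq(m_-L-4u+\cK\ell^-)_+$. So $\ell^-/m_-$ dominates all the iterates that define $v_{\kappa_+}$. In the other direction, we have
\[
\log V-4u+\cK\bar\ell\leq m_+(L-\kappa_-+\cK v_{\kappa_-})+\tau-\kappa\leq\bar\ell-\kappa ,
\]
and $\log(1+e^{\bar\ell-\kappa})\leq\bar\ell$ because $\bar\ell\geq\tau$. So $\bar\ell$ dominates all iterates of \eqref{ell} started from $0$. These converge to $\ell^-$ by Lemma \ref{unique}, and \eqref{sandwich} follows.

The function $mv_\kappa$ also lies between the bounds in \eqref{sandwich}. With Lemma \ref{zeroT}{\bf (i)} we obtain
\begin{equation}\label{Delta}
|\ell^--mv_\kappa|\leq\tau+\Delta,\qquad\Delta:=m_+v_{\kappa_-}-m_-v_{\kappa_+},\qquad\|\Delta\|_1=O(1/\kappa).
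\end{equation}

\emph{The contribution near the origin.} Let $c_2=e^{-1-\bar\kappa}$. Lemma \ref{zeroT}{\bf (ii)} with $j=\lceil1/\kappa\rceil$ shows that $e_\kappa$ and $e_{\kappa_+}$ are at most $2\log(\kappa|y|/c_2)$. By \eqref{YY} and \eqref{sandwich} we have $\varepsilon\leq m_-e_{\kappa_+}$. So on the interval $|y|\leq c_2/(2\kappa)$,
\[
(e_\kappa)_+=0,\qquad\ell^+\leq(\kappa|y|/c_2)^m .
\]
The integral of $\ell^+/y^2$ over this interval is $O(2^{-m}\kappa)$. This is $O(\kappa^2)$, since $\kappa\geq4/m^2$.

Choose a smooth function $\chi_0$ with $0\leq\chi_0\leq y^{-2}$ and $\chi_0=y^{-2}$ for $|y|\geq c_2/2$. Put $\chi(y)=\kappa^2\chi_0(\kappa y)$. By Theorem \ref{mainthm},
\begin{equation}\label{tested}
4\pi\bigl(E_n(\cosh^2u)-m\varphi(\kappa)\bigr)=\int_\R\bigl(\ell^+-m(e_\kappa)_+\bigr)\chi+O(\kappa^2).
\end{equation}

\emph{The main estimate.} For $p=1$ and $p=\infty$, the $L^p$ norm of $2\chi-\chi(\cdot+t)-\chi(\cdot-t)$ is $O(\kappa^{2-1/p}\min(1,\kappa^2t^2))$. Integrating against $dt/(2\pi(1+t^2))$ gives
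\[
\|(1-\cK)\chi\|_1=O(\kappa^2),\qquad\|(1-\cK)\chi\|_\infty=O(\kappa^3).
\]
Now $\ell^+=\varepsilon+\ell^-=4u-\log V+(1-\cK)\ell^-$. By \eqref{eplus} and the symmetry of $\cK$, the integral in \eqref{tested} equals
\[
-\int_\R(\log V-mL)\chi+\int_\R(\ell^--mv_\kappa)\,(1-\cK)\chi .
\]
The first term is $O(\kappa^2)$. By \eqref{Delta} the second is $O(\kappa^2\log n)$. Together with Lemma \ref{zeroT}{\bf (iii)}, this proves \eqref{uniform} for $u\geq1/n$.

\emph{Small $u$.} By \eqref{smallu},
\begin{equation}\label{tiny}
E_n(\cosh^2u)=\frac{u^2}{m}\bigl(1+O(u^2+1/n)\bigr),\qquad0<u\leq1 .
\end{equation}
Given a small $\kappa$, take $m=\lceil4\kappa^{-1/2}\rceil$ and $u=m\kappa/4$. Then $1/n\leq u=O(\kappa^{1/2})$. Comparing \eqref{uniform} with \eqref{tiny} gives
\[
\varphi(\kappa)=\frac{\kappa^2}{16}\Bigl(1+O\bigl(\kappa^{1/2}\log\kappa^{-1}\bigr)\Bigr).
\]
Finally, if $u<1/n$ then $4u/m<4/n^2$, and \eqref{uniform} follows from this formula and \eqref{tiny}.
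\end{proof}

\subsection{Currents of order one}
Since $\mu_n$ is real analytic, the G\"artner-Ellis theorem shows that $Q_t/t$ satisfies a large deviation principle with speed $t$ and rate function $I_n(j)=\sup_\lambda(\lambda j-\mu_n(\lambda))$.

\begin{cor}\label{LD}
Suppose that $\alpha,\beta,\gamma,\delta>0$.
\begin{enumerate}
\item[{\bf (i)}] If $|\lambda_n|\to\infty$ and $\lambda_n=o(n)$, then $\mu_n(\lambda_n)\sim\lambda_n^2/(4n)$.
\item[{\bf (ii)}] For all $\nu,j\in\R$,
\[
\lim_{n\to\infty}\frac{\mu_n(n\nu)}{n}=\varphi(2|\nu|),\qquad
\lim_{n\to\infty}\frac{I_n(j)}{n}=\sup_{\nu\geq0}\bigl(\nu|j|-\varphi(2\nu)\bigr).
\]
In particular these limits do not depend on the reservoirs.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{z} we have $u=|\lambda|/2+O(1)$ as $|\lambda|\to\infty$. So {\bf (i)} and the first limit in {\bf (ii)} follow from Theorem \ref{asthm} and the continuity of $\varphi$. The functions $\nu\mapsto\mu_n(n\nu)/n$ are convex, hence they converge locally uniformly. Their limit is superlinear, since Lemma \ref{fermion} gives $\varphi(2\nu)\geq e^{\nu}/\pi-1$ for $\nu>0$. Therefore their Legendre transforms converge pointwise.
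\end{proof}

\end{document}
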